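\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\evstr}{\textsc{es}}
\newcommand{\en}{\mathit{en}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\CU}{\mathcal{P}}
\newcommand{\Ind}{\mathrel{I}}

\begin{document}

\title{Finite Petri Nets for General Event Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For prime event structures, finite automata and finite Petri nets have the
  same power: by theorems of Zielonka, Thiagarajan, Schmitt and Morin, a prime
  event structure presented by a finite trace automaton is the unfolding of a
  finite safe net. General event structures also admit disjunctive causes, and
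  it is a long-standing question which computational model corresponds to
  them. Nets with persistence have been proposed as a step towards an answer.

  We settle the finite-state form of this question. If an event may be
  represented once for each of its causal histories, finite safe nets are
  complete: a trace-labelled general event structure is finite-state exactly
  when its causal unfolding is the unfolding of a finite safe net. If each
  event must be represented only once, nets are not complete. An automaton
  with seven states has no finite net, bounded or not, with or without
  persistence, and the existence of a net for a given automaton is
  undecidable. Moreover, the passage from histories to events is not
  effective. Every finitely presented monoid arises as the set of occurrences
  of one transition in a finite safe net with one persistent place, so the
  unfolding of nets with persistence cannot be computed.
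\end{abstract}

\maketitle

\section{Introduction}

Petri nets describe concurrent systems by finite means, and event structures
describe their behaviour. The two are linked by the unfolding of Nielsen,
Plotkin and Winskel~\cite{NPW,Win}, which turns a safe net into a \emph{prime}
event structure, where each event has a single minimal set of causes.
\emph{General} event structures drop this restriction, so that an event may
wait for one cause or for another. Such disjunctive causes arise in
asynchronous circuits~\cite{YKKLP}, in rewriting with fusions~\cite{BCG} and
in concurrent games~\cite{VW}.

Baldan, Bruni, Corradini, Gadducci, Melgratti and Montanari~\cite{BBCGMM}
account for disjunctive causes by means of persistent places, which stay
marked once they are marked. Their unfolding has two phases. The first keeps
apart the different causal histories of an event, and the second merges the
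histories that belong to the same event. They present the resulting
coreflection as progress on the open question of the right computational model
for general event structures.

If infinite nets are allowed, every general event structure has a
net~\cite{HKT,GP}. A computational model, however, should give finite
descriptions of finite-state behaviour. The standard notion of finite state
for general event structures is Stark's \emph{trace
  automaton}~\cite{Stark,BDR}, a deterministic automaton in which independent
actions commute whenever both are enabled. In the prime case the situation is
well understood. A prime event structure has a finite trace automaton if and
only if it is the unfolding of a finite safe net~\cite{Zie,Thi,Sch,Mor}. The
finite labelling provided by the automaton cannot be dispensed
with~\cite{CC}. All these results rely on the absence of disjunctive causes.
In this paper we determine what happens when they are present.

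The following automaton $B$ will be our running example. Two agents take
turns, each choosing a bit, and the automaton records the parity of the number
of rounds in which both chose $1$. When the parity is odd, the first agent may
also perform a test $h$. At any time a release $d$ frees both agents from all
constraints. There are six \emph{locked} states $(p)$ and $(p,i)$, for
$p,i\in\{0,1\}$, and a \emph{free} state $f$. The initial state is $(0)$ and
the transitions are
\begin{gather*}
  (p)\xrightarrow{a_i}(p,i), \qquad
  (p,i)\xrightarrow{c_j}(p+ij \bmod 2), \qquad
  (1)\xrightarrow{h}(1),\\
  s\xrightarrow{d}f \ \text{ for } s\neq f, \qquad
  f\xrightarrow{b}f \ \text{ for } b\neq d .
\end{gather*}
Two letters are independent when they lie in different groups among
$\{a_0,a_1,h\}$, $\{c_0,c_1\}$ and $\{d\}$. The second move of the first agent
is enabled by the first move of the second agent \emph{or} by $d$, and the
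same holds in every later round.

Our results show that the two phases of the unfolding behave in opposite ways.
The first phase is always within reach of finite nets. The \emph{causal
  unfolding} of an event structure is the prime event structure of its causal
histories. We prove that it is the unfolding of a finite safe net exactly when
the event structure is finite-state (Theorem~\ref{th:causal}). This extends
the theorem of Zielonka and Thiagarajan to languages that are not closed under
the exchange of independent letters.

The second phase is out of reach. No finite net generates the event structure
of $B$ itself (Theorem~\ref{th:nonet}). This holds for unbounded and weighted
nets, for individual and collective tokens, and with persistent places. No
algorithm can tell which finite automata have a net
(Theorem~\ref{th:undec}). Even when a net is given, its events may be
inaccessible: for a fixed finite safe net with one persistent place, it is
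undecidable whether two firing sequences end with the same event of the
unfolding of~\cite{BBCGMM} (Corollary~\ref{co:uncomp}).

The work closest to Theorem~\ref{th:causal} is that of Kuske and
Morin~\cite{KM}, who describe the pomset language of a finite step transition
system by a finite safe labelled net. We follow their route through monadic
second-order logic and Zielonka's theorem. The difference is that we obtain an
isomorphism of event structures, and so preserve all branching. For this,
histories must receive canonical names, and we adapt Zielonka's
time-stamps~\cite{Zie}. Causal unfoldings are due to de Visme and
Winskel~\cite{VW,VW2}. The lower bound uses the inner product function, a
standard hard function of communication complexity~\cite{KN}. Concurrent
processes were used to encode undecidable problems by Jurdzi\'nski, Nielsen
and Srba~\cite{JNS}, in their work on hereditary history-preserving
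bisimilarity.

\subsection{Structure of the paper}
Section~\ref{sec:es} recalls event structures and trace automata.
Section~\ref{sec:causal} builds finite safe nets for causal unfoldings.
Section~\ref{sec:nonet} shows that the running example has no finite net.
Section~\ref{sec:pers} encodes word problems in nets with persistence and
derives the undecidability results. Section~\ref{sec:conc} discusses the
limits of our results.

\section{Event Structures and Trace Automata}
\label{sec:es}

In this section we fix the notation and state the two published theorems on
which our constructions rest. All configurations in the paper are finite.

\begin{defi}[event structure]
  An \emph{event structure} (\evstr) is a set $E$ with a symmetric irreflexive
  \emph{conflict} relation $\#$ and an \emph{enabling} relation $X\vdash e$
  between finite sets of events and events, monotone in $X$. A set is
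  \emph{consistent} if it contains no two events in conflict. A
  \emph{configuration} is a consistent set that can be enumerated as
  $e_1,\dots,e_n$ with $\{e_1,\dots,e_{k-1}\}\vdash e_k$ for all $k$. The
  \emph{domain} $\Dom(E)$ is the set of configurations, ordered by inclusion.
\end{defi}

We write $x+e$ and $x-e$ for adding and removing an event. An event $e\notin x$
is \emph{enabled} at $x$, written $e\in\en(x)$, if $x+e$ is a configuration. A
\emph{run from $x$} is a sequence of events, each enabled after the preceding
ones have been added to $x$. By default runs start from $\emptyset$. We often
use the fact that a consistent union of configurations is a configuration. In
particular, if $m\subseteq x$ are configurations then $x\setminus m$ can be
enumerated as a run from $m$.

A \emph{step} is a pair $(x,x+e)$ of configurations. A \emph{square} consists
of four distinct configurations $x$, $x+e$, $x+e'$ and $x+e+e'$. Both notions
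depend only on the poset $\Dom(E)$. Identifying opposite steps of squares
partitions the steps into classes. These are the events of the
\emph{connected} \evstr{} with domain $\Dom(E)$, the canonical representative
of that domain~\cite{BCG}.

A \emph{prime} \evstr{} is given by a partial order $\le$ with finite principal
down-sets, along which conflict is inherited. Its configurations are the
finite consistent down-sets. In any partial order we write $[e]$ for
$\{g\mid g\le e\}$ and $[e)$ for $[e]-e$. The maximal elements of $[e)$ are the
\emph{immediate predecessors} of $e$.

\begin{defi}[trace labelling, finite state]
  Let $\Sigma$ be a finite alphabet with a symmetric irreflexive
  \emph{independence} relation $I$. A map $\lambda:E\to\Sigma$ is a
  \emph{trace labelling} if any two distinct events enabled at a common
  configuration have distinct labels, and are consistent exactly when their
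  labels are independent. The labelled \evstr{} is \emph{finite-state} if the
  label sequences of its runs form a regular language.
\end{defi}

A run from a given configuration is determined by its labels. If $E$ is
finite-state, each configuration $x$ has a state $q(x)$ in the minimal partial
automaton of this language, and $q(x)$ determines which words label runs from
$x$. This automaton is a \emph{trace automaton}: if $a\Ind b$ and both letters
are enabled at a state, then $ab$ and $ba$ can be read from it and lead to the
same state. It is \emph{not} required that $ba$ can be read whenever $ab$ can.
This is what leaves room for disjunctive causes.

\begin{thm}[Stark~\cite{Stark}, see also~\cite{BDR}]
  \label{th:stark}
  Consider the runs of a trace automaton, up to the exchange of adjacent
  independent letters that are enabled at the same state, ordered by prefix.
  This poset is the domain of an \evstr{} with a trace labelling, whose runs
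  are labelled exactly by the runs of the automaton.
\end{thm}

We call it the \evstr{} \emph{of} the automaton. The running example is a
trace automaton: $d$ commutes with every other letter, and letters of the two
agents are enabled together only at $f$.

\begin{thm}[Thiagarajan~\cite{Thi}, from Zielonka~\cite{Zie}]
  \label{th:zielonka}
  Let $P$ be a finite-state prime \evstr{} in which the label of an event is
  never independent of the label of one of its immediate predecessors. Then
  $P$ is isomorphic, as a labelled \evstr{}, to the unfolding of a finite safe
  net with labelled transitions. The net can be computed from an automaton for
  $P$.
\end{thm}

We extend $I$ to words and sets of letters by requiring all pairs to be
independent.

\begin{lem}[commutation]
  \label{le:comm}
  Let $\lambda$ be a trace labelling and $m\subseteq x$ be configurations.
  \begin{enumerate}
  \item A run $w$ from $m$ avoids $x$ and is consistent with $x$ if and only
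    if $\lambda(w)\Ind\lambda(x\setminus m)$. In this case $w$ is a run from
    every configuration between $m$ and $x$.
  \item If $x=m+g$, a run $w$ from $x$ is also a run from $m$ if and only if
    $\lambda(w)\Ind\lambda(g)$ and $\lambda(w)$ labels some run from $m$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Let $w=e_1\cdots e_l$ and let $g_1\cdots g_k$ be a run from $m$ to $x$.
  Put $z_{ij}=m\cup\{g_1,\dots,g_i\}\cup\{e_1,\dots,e_j\}$. If $w$ avoids $x$
  and is consistent with it, all the $z_{ij}$ are configurations. Then $g_i$
  and $e_j$ are distinct, consistent and enabled at $z_{i-1,j-1}$, so their
  labels are independent. Conversely, if the labels are independent, induction
  on $i+j$ shows that $g_i\neq e_j$ and that $z_{ij}$ is a configuration. The
  last claim holds because consistent unions of configurations are
  configurations.

  (2) Necessity follows from (1). For sufficiency, let $w'$ be the run from
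  $m$ labelled $\lambda(w)$. By (1) it is a run from $x$, hence $w'=w$.
\end{proof}

\section{Finite Safe Nets for Causal Unfoldings}
\label{sec:causal}

In this section we prove that the causal histories of a finite-state \evstr{}
are the events of a finite safe net. We first define the causal unfolding. We
then show that only boundedly many past events can be immediate causes of
future ones, and use this bound to name histories with a finite alphabet.
Throughout, $E$ has a trace labelling $\lambda$ over $(\Sigma,I)$.

\subsection{Causal unfoldings}

\begin{defi}[causal order, version]
  A \emph{causal order} $X$ is a configuration $x$ with a partial order such
  that
  \begin{enumerate}
  \item every down-set is a configuration;
  \item if $g$ is an immediate predecessor of $e$, then $e\notin\en([e)-g)$.
  \end{enumerate}
  A \emph{prefix} of $X$ is a down-set with the induced order. A
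  \emph{version} of an event $e$ is a causal order with greatest element $e$.
\end{defi}

Condition~(1) says that every schedule respecting the order is a run, and
condition~(2) says that no dependency is superfluous. These are the extremal
realisations of~\cite{VW,VW2} in which no event is repeated. Prefixes of causal
orders are causal orders.

\begin{defi}[causal unfolding]
  The \emph{causal unfolding} $\CU(E)$ is the prime \evstr{} of all versions,
  ordered by the prefix relation. Two versions are in conflict if they are not
  prefixes of a common causal order. A version of $e$ has label $\lambda(e)$.
\end{defi}

The principal prefixes of a causal order form a configuration of $\CU(E)$.
Conversely, a configuration of $\CU(E)$ contains at most one version of each
event, and these events are pairwise consistent. Their versions therefore
assemble into a causal order. We identify the configurations of $\CU(E)$ with
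causal orders, and an event of a causal order with its version there.

A version enabled at $X$ is thus a pair $(e,y)$, where $e\in\en(x)$ and $y$ is
a prefix of $X$ that enables $e$ while no $y-g$ with $g$ maximal in $y$ does.
Two distinct versions enabled at $X$ are consistent if and only if their
labels are independent. In particular, two versions of the same event are in
conflict. Every $e\in\en(x)$ has a version enabled at $X$, obtained by taking
$y$ minimal. Hence the runs of $\CU(E)$ project onto the runs of $E$, and $E$
has as configurations the underlying sets of causal orders. If $E$ is prime
then $\CU(E)\cong E$.

Two incomparable events $g,g'$ of a causal order are both enabled at
$[g)\cup[g')$, so their labels are independent. Hence \emph{events with the
  same label form a chain}. A prefix $m$ is therefore determined by the numbers
$|m|_a$ of its events with label $a$, for $a\in\Sigma$.

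\subsection{Open events}

We now assume that $E$ is finite-state, with set of states $Q$.

\begin{defi}[open event]
  \label{de:open}
  An event $g$ is \emph{open} in a causal order $X$ if there are a prefix $m$
  in which $g$ is maximal and a run $w$ from $m$ such that
  $\lambda(w)\Ind\lambda(x\setminus m)$ and $w$ is not a run from $m-g$.
\end{defi}

By Lemma~\ref{le:comm}(2), the existence of $w$ depends only on the triple
$\bigl(q(m-g),\lambda(g),\lambda(x\setminus m)\bigr)$. The set
$\Omega\subseteq Q\times\Sigma\times 2^\Sigma$ of triples for which $w$ exists
is computable from the automaton.

\begin{lem}[future causes are open]
  \label{le:future}
  Let $v\notin X$ be a version consistent with $X$, and let $g\in X$ be an
  immediate predecessor of $v$. Then $g$ is open in $X$.
\end{lem}

\begin{proof}
  Work in the causal order $X\cup[v]$. Let $e$ be the top event of $v$, put
  $y=[e)$ and $m=x\cap y$. Then $g$ is maximal in $m$. Let $w$ list
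  $y\setminus x$ in causal order, followed by $e$. This is a run from $m$ that
  avoids $x$ and is consistent with it, so
  $\lambda(w)\Ind\lambda(x\setminus m)$ by Lemma~\ref{le:comm}(1). If $w$ were
  a run from $m-g$, then $e$ would be enabled at $y-g$. This is excluded by
  the definition of causal order.
\end{proof}

The next lemma is where finiteness of the automaton is turned into a bound on
causal dependencies.

\begin{lem}[few events are open]
  \label{le:few}
  There is a number $K$, computable from $|Q|$ and $|\Sigma|$, such that no
  causal order has more than $K$ open events.
\end{lem}

\begin{proof}
  It suffices to bound the number of open events with a given label $b$. Let
  $g_1<g_2<\cdots$ be such events in $X$, with witnesses $m_i$ and $w_i$. As
  $g_i$ is the last $b$-event of $m_i$, the numbers $|m_i|_b$ increase
  strictly. Colour each pair $i<j$ with the set
  $\{a\mid |m_i|_a<|m_j|_a\}$. If there are enough events, Ramsey's theorem
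  gives $r=|Q|+2$ indices all of whose pairs have the same colour $A$. We
  renumber them $1,\dots,r$ and derive a contradiction.

  For $i<j$ we have $\lambda(m_j\setminus m_i)=A$, while the counts of letters
  outside $A$ do not increase from $m_i$ to $m_j$. Put $z_i=m_i\cap m_r$ and
  choose $i<j<r$ with $q(z_i)=q(z_j)$. Let $n=m_i\cap m_j$. These prefixes have
  the following counts:
  \[
    \begin{array}{c|cccc}
       & z_i & n & z_j & m_j\\ \hline
      a\in A    & |m_i|_a & |m_i|_a & |m_j|_a & |m_j|_a\\
      a\notin A & |m_r|_a & |m_j|_a & |m_r|_a & |m_j|_a
    \end{array}
  \]
  Hence $n\setminus z_i=m_j\setminus z_j$. Listed in causal order, this set is
  a run from $z_i$ to $n$ and also a run from $z_j$ to $m_j$. Therefore
  $q(n)=q(m_j)$, and there is a run $w'$ from $n$ with
  $\lambda(w')=\lambda(w_j)$.

  The word $\lambda(w_j)$ is independent of $\lambda(x\setminus m_j)$, which
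  contains $\lambda(m_r\setminus m_j)=A=\lambda(m_j\setminus n)$. By
  Lemma~\ref{le:comm}(1), $w'$ is a run from every configuration between $n$
  and $m_j$. Being a run from $m_j$, it equals $w_j$. Since $g_j\notin m_i$, it
  is also a run from $m_j-g_j$. This contradicts the choice of $w_j$.
\end{proof}

\subsection{The net}

\begin{defi}[names of versions]
  By induction on the size of a version $v$, its \emph{stamp} is the least
  number in $\{0,\dots,K\}$ that is not the stamp of an event open in $[v)$.
  The \emph{name} of $v$ is the pair of its label and its stamp. We let
  $\mu(v)=(\nu,N)$, where $\nu$ is the name of $v$ and $N$ is the set of names
  of its immediate predecessors. Two letters $(\nu,N)$ and $(\nu',N')$ are
  independent if the labels in $\nu$ and $\nu'$ are independent,
  $\nu\notin N'$ and $\nu'\notin N$.
\end{defi}

Stamps exist by Lemma~\ref{le:few}, and $\mu$ takes values in a finite
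alphabet.

\begin{lem}[names identify causes]
  \label{le:names}
  Let $v\notin X$ be a version consistent with $X$, and let $g\in X$ be an
  immediate predecessor of $v$. Then $g$ is the greatest event of $X$ with its
  name.
\end{lem}

\begin{proof}
  Events with the same name form a chain. If $g<g'$ in $X$, then $g$ is open
  in $[g')$ by Lemma~\ref{le:future}, so $g$ and $g'$ have different stamps.
\end{proof}

\begin{lem}[names give a trace labelling]
  \label{le:mu}
  The map $\mu$ is a trace labelling of $\CU(E)$. The letter of a version is
  never independent of the letter of one of its immediate predecessors.
\end{lem}

\begin{proof}
  The second claim holds by definition. Let $v\neq v'$ be enabled at $X$. If
  $\mu(v)=\mu(v')$, they are versions of the same event, and by
  Lemma~\ref{le:names} they have the same immediate predecessors. Then $v=v'$,
  which is a contradiction.

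  If $v$ and $v'$ are in conflict, their $\lambda$-labels are not independent,
  so neither are their letters. If they are consistent, their $\lambda$-labels
  are independent. Suppose that $v'$ has an immediate predecessor $g$ with the
  name of $v$. In $X+v$ the events $g$ and $v$ are comparable and $v$ is
  maximal, so $g<v$. This contradicts Lemma~\ref{le:names} for $X+v$ and $v'$.
  By symmetry, the two letters are independent.
\end{proof}

\begin{lem}[the named runs are regular]
  \label{le:regular}
  The $\mu$-sequences of the runs of $\CU(E)$ form a regular language, for
  which an automaton can be computed.
\end{lem}

\begin{proof}
  Consider a word whose letter at position $l$ is $((a_l,s_l),N_l)$. For each
  name in $N_l$, draw an arrow to $l$ from the last earlier position with that
  name. Let $\preceq$ be the reflexive and transitive closure of the arrows.
  For a set $y$ of positions, let $q(y)$ be the state reached on the subword
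  of labels selected by $y$, if there is one. Call $g$ \emph{open in} $y$ if
  $g$ is maximal in some $\preceq$-down-set $m\subseteq y$ with
  $(q(m-g),a_g,\{a_k\mid k\in y\setminus m\})\in\Omega$. We impose four
  conditions on each position $l$, where $y=\{k\mid k\prec l\}$:
  \begin{enumerate}
  \item[(a)] each name in $N_l$ occurs before $l$, and the sources of the
    arrows to $l$ are pairwise incomparable;
  \item[(b)] $a_l$ is enabled at $q(y)$, and $a_l\Ind a_k$ for every $k<l$
    outside $y$;
  \item[(c)] there is no maximal $g\in y$ such that $a_l\Ind a_g$ and $a_l$ is
    enabled at $q(y-g)$;
  \item[(d)] $s_l$ is the least number that is not the stamp of a position
    open in $y$.
  \end{enumerate}
  We show by induction on the length that a word satisfies these conditions if
  and only if it is the $\mu$-sequence of a run, and that $\preceq$ is then the
  causal order reached by the run.

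  Suppose that the positions before $l$ form a causal order $X$. Then $y$ is a
  prefix of $X$. By Lemma~\ref{le:comm}(1), condition~(b) says that $y$
  enables an event $e\in\en(x)$ with label $a_l$. By Lemma~\ref{le:comm}(2),
  condition~(c) says that $(e,y)$ is a version. Conditions~(a) and~(d) say that
  its letter is the one at position $l$. Conversely, let $v$ be enabled at $X$
  and write $\mu(v)$ at position $l$. By Lemma~\ref{le:names}, the arrows to
  $l$ come exactly from the immediate predecessors of $v$. So $y=[v)$ and the
  four conditions hold.

  Transitive closure is definable in monadic second-order logic over words,
  and so is the state reached on the subword selected by a set variable. Hence
  conditions (a)--(d) are definable, and we conclude by B\"uchi's
  theorem~\cite{Buc}.
\end{proof}

\begin{thm}[finite nets for causal unfoldings]
  \label{th:causal}
  An \evstr{} $E$ with a trace labelling $\lambda$ is finite-state if and only
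  if $\CU(E)$, labelled by $\lambda$, is isomorphic to the unfolding of a
  finite safe net with labelled transitions. The net can be computed from a
  trace automaton for $E$.
\end{thm}

\begin{proof}
  If $E$ is finite-state, Lemmas~\ref{le:mu} and~\ref{le:regular} allow us to
  apply Theorem~\ref{th:zielonka} to $\CU(E)$ and $\mu$. The labelling $\mu$
  determines $\lambda$. Conversely, the runs of $E$ and of $\CU(E)$ have the
  same $\lambda$-sequences, and the label sequences of a finite safe net form
  a regular language.
\end{proof}

\section{A Finite-State Event Structure without Finite Nets}
\label{sec:nonet}

The net of Theorem~\ref{th:causal} represents an event by several conflicting
occurrences, one for each version. In this section we show that such
duplication is unavoidable.

A \emph{computation} of a net is a firing sequence, up to the exchange of
adjacent concurrent firings. With \emph{collective} tokens, a firing is just a
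transition, and two firings are concurrent when they are enabled together as a
multiset. With \emph{individual} tokens, a firing also specifies which tokens
it consumes, and two enabled firings are concurrent when they consume
different tokens. Persistent places are only tested and marked. The semantics
of~\cite{BBCGMM} is of the second kind. In either reading, we say that a net
\emph{generates} $E$ if its computations, ordered by prefix, form a poset
isomorphic to $\Dom(E)$. We need only the following features of nets.

\begin{defi}[local realisation]
  A \emph{local realisation} of $E$ consists of a finite set $T$ acting by
  total maps on a set $Z$, an element $z_0\in Z$, and a labelling of the steps
  of $E$ by $T$, such that
  \begin{enumerate}
  \item[(L1)] opposite steps of a square have the same label, and the two
    labels of a square act by commuting maps;
  \item[(L2)] if runs leading to $x$ and $x'$ send $z_0$ to the same element,
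    then $|\en(x)|=|\en(x')|$;
  \item[(L3)] words over $T$ of length at most $n$ send $z_0$ to only
    $2^{o(n)}$ elements.
  \end{enumerate}
\end{defi}

\begin{lem}[nets are local realisations]
  \label{le:local}
  If a finite net generates $E$, then $E$ has a local realisation. The net may
  be unbounded, may have weights and persistent places, and may be read with
  either kind of tokens.
\end{lem}

\begin{proof}
  Label each step by its transition, and let $Z=\mathbb{N}^T$ count firings,
  with $z_0=0$. Exchanges preserve the multiset of firings, so opposite steps
  of a square are the same firing. This gives (L1). The counts determine the
  marking, and the marking determines the number of enabled firings, which
  gives (L2). The number of elements in (L3) is at most $(n+1)^{|T|}$.
\end{proof}

The definition does not require the effects of transitions to be additive. It
also covers nets whose transitions set or reset places, as in~\cite{BD},
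provided that concurrent transitions have commuting effects.

\begin{thm}[no finite net]
  \label{th:nonet}
  The \evstr{} of the seven-state automaton $B$ has no local realisation.
  Hence no finite net generates it.
\end{thm}

\begin{proof}
  Assume that there is a local realisation. For $u,v\in\{0,1\}^n$ write
  $a_u=a_{u_1}\cdots a_{u_n}$ and $c_v=c_{v_1}\cdots c_{v_n}$, and consider the
  alternating run
  \[
    \rho(u,v)=a_{u_1}c_{v_1}\cdots a_{u_n}c_{v_n}.
  \]
  It leads to the state $(p)$ with $p=\sum_i u_iv_i \bmod 2$.

  Take a step $a_i$ of this run, performed after the agents have chosen the
  words $u'$ and $v'$. It is opposite in a square to the step $a_i$ performed
  after an additional $d$. That configuration is also reached by the run
  $d\,a_{u'}c_{v'}$. In the free state the two agents commute, so we can remove
  the letters of $c_{v'}$ one at a time through further squares. By (L1), our
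  step has the same label as the step $a_i$ performed after $d\,a_{u'}$.

  Thus the labels of the first agent in $\rho(u,v)$ form a word
  $\alpha(u)\in T^n$ that does not depend on $v$. In the same way, the labels
  of the second agent form a word $\gamma(v)$ that does not depend on $u$. Any
  letter of $\alpha(u)$ and any letter of $\gamma(v)$ label a common square, at
  some configuration $d\,a_{u'}c_{v'}$, so their actions commute. Hence
  $\rho(u,v)$ sends $z_0$ to $z_0\cdot\alpha(u)\cdot\gamma(v)$.

  By (L3), for large $n$ there are $u\neq\bar u$ with
  $z_0\cdot\alpha(u)=z_0\cdot\alpha(\bar u)$. Let $v$ have a single $1$, at a
  position where $u$ and $\bar u$ differ. Then $\rho(u,v)$ and $\rho(\bar u,v)$
  send $z_0$ to the same element. One of them leads to $(0)$, where three
  events are enabled, and the other leads to $(1)$, where four are. This
  contradicts (L2).
\end{proof}

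The release $d$ does not occur in the two runs that are confused. Its mere
possibility prevents the agents from passing information to each other.

\section{Undecidability from Nets with Persistence}
\label{sec:pers}

In this section we show that merging histories into events is as hard as the
word problem for monoids. We then use the same construction to show that the
existence of a finite net is undecidable.

\subsection{The net of a presentation}

Let $M$ be a monoid given by a finite set $G$ of generators and finitely many
relations $r=r'$. Fix $k\ge1$ bounding the lengths of both sides of all
relations. A \emph{position} is a triple $(u_1,r,u_2)$ of words over $G$ with
$|r|\le k$. It \emph{denotes} the element of $M$ given by $u_1\,r\,u_2^R$, where
$u^R$ is the reverse of $u$. Two positions are \emph{adjacent} if they are
equal or form, in some order, one of the pairs
\begin{gather*}
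  (u_1,ar,u_2),\ (u_1a,r,u_2); \qquad\quad
  (u_1,ra,u_2),\ (u_1,r,u_2a);\\
  (u_1,r,u_2),\ (u_1,r',u_2)\quad\text{for a relation } r=r',
\end{gather*}
where $a\in G$. These moves slide a window over a word and apply relations
inside the window. So two positions are linked by a chain of adjacencies
exactly when they denote the same element.

A \emph{signature} is a map $\sigma$ from $G^*$ onto a finite set such that
$\sigma(ua)$ is a function of $\sigma(u)$ and $a$, and $\sigma(u)$ determines
both $|u|\bmod 3$ and the last letter of $u$ (or that $u$ is empty). The
\emph{data} of a position $(u_1,r,u_2)$ are $(\sigma(u_1),r,\sigma(u_2))$.

\begin{defi}[net of a presentation]
  Fix a signature $\sigma$. Below, $i\in\{1,2\}$ and $j\in\{0,1\}$, while
  $s,s',s_1,s_2$ range over the values of $\sigma$, and $s$ may also be a dummy
  value $*$. The net $N_M$ has one persistent place $o$ and ordinary places
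  $\mathit{top}_i(s,s')$, $\mathit{view}_{ij}(s')$, $\mathit{seat}_j$ and
  $\mathit{ready}$. Initially $\mathit{top}_i(*,\sigma(\varepsilon))$,
  $\mathit{view}_{ij}(\sigma(\varepsilon))$, $\mathit{seat}_j$ and
  $\mathit{ready}$ are marked. The transitions are as follows.
  \begin{itemize}
  \item For $a\in G$, the transition $\mathit{push}_i(s,s',a)$ consumes
    $\mathit{top}_i(s,s')$. If $s\neq *$, it also consumes
    $\mathit{view}_{i0}(s)$ and $\mathit{view}_{i1}(s)$. It produces
    $\mathit{top}_i(s',s'')$, $\mathit{view}_{i0}(s'')$ and
    $\mathit{view}_{i1}(s'')$, where $s''$ is the successor of $s'$ under $a$.
  \item For $|r|\le k$, the \emph{writer} $\mathit{write}_j(s_1,r,s_2)$ consumes
    $\mathit{seat}_j$, $\mathit{view}_{1j}(s_1)$ and $\mathit{view}_{2j}(s_2)$.
    It marks $o$ and a private place that no transition consumes.
  \item The \emph{reader} $t$ consumes $\mathit{ready}$ and tests $o$.
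  \end{itemize}
  Finally, consider each pair of writers $\mathit{write}_0(\tau)$ and
  $\mathit{write}_1(\tau')$ such that $\tau,\tau'$ are not the data of two
  adjacent positions. For each such pair we add an initially marked place
  consumed by both.
\end{defi}

The transitions $\mathit{push}_i$ build a word $u_i$, and each nonempty word
corresponds to one occurrence. The push that creates a word produces two
\emph{view} tokens for it, which are reclaimed two pushes later. Thus only the
views of the current word and of its predecessor can be present. Their lengths
differ modulo $3$, so $N_M$ is safe. Every transition consumes an ordinary
token, and the only path from a writer to $o$ is the direct arc. Hence $N_M$ is
well-formed in the sense of~\cite{BBCGMM}.

An occurrence of a writer consumes a view of some word $u_1$ and a view of some
word $u_2$. These occurrences therefore correspond bijectively to pairs of a
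seat $j$ and a position $(u_1,r,u_2)$.

\begin{lem}[consistency is adjacency]
  \label{le:adj}
  Two distinct occurrences of writers are consistent if and only if they have
  different seats and adjacent positions.
\end{lem}

\begin{proof}
  Occurrences with the same seat are in conflict. Call two words \emph{close}
  if they are equal or one extends the other by one letter. Consider
  occurrences with different seats and positions $(u_1,r,u_2)$ and
  $(u_1',r',u_2')$. If $u_i$ and $u_i'$ are incomparable in the prefix order,
  their pushes are in conflict. If $u_i'$ extends $u_i$ by two letters or more,
  one of its pushes reclaims the view used by the first writer, and
  symmetrically. If $u_i$ and $u_i'$ are close for both $i$, the only possible
  conflict is on one of the places added last.

  So the occurrences are consistent exactly when their words are close and
  their data are the data of some adjacent pair. Adjacent positions satisfy
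  both requirements. Conversely, for close words the lengths modulo $3$ show
  whether they are equal or which one is longer, and the signature of the
  longer one gives the extra letter. Hence, for positions with close words,
  adjacency depends only on the data.
\end{proof}

\subsection{The events of the unfolding}

We recall how the unfolding of~\cite{BBCGMM} treats $N_M$. The first phase
creates a separate copy of $o$ for each occurrence of a writer, and an
occurrence of $t$ for each copy. The second phase identifies two copies when
their producers are consistent, closes this relation transitively, and
identifies the occurrences of $t$ accordingly. Nothing else is identified,
because no other transition depends on $o$.

\begin{thm}[monoids are sets of occurrences]
  \label{th:monoid}
  The occurrences of $t$ in the unfolding of $N_M$ correspond bijectively to
  the elements of $M$. When $t$ fires after a writer at position $p$, it is the
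  occurrence corresponding to the element denoted by $p$. The same holds for
  the events labelled $t$ in the connected \evstr{} of $N_M$.
\end{thm}

\begin{proof}
  Every position is adjacent to itself. By Lemma~\ref{le:adj}, two occurrences
  of writers are therefore linked by a chain of consistencies exactly when
  their positions denote the same element. This proves the claims about the
  unfolding.

  In the connected \evstr{}, two steps labelled $t$ are the same event when
  their sources are linked by adding and removing single events, with $t$
  enabled throughout. The configurations that enable $t$ are those that
  contain a writer and do not contain $t$. Two such configurations that differ
  by one event share a writer, so their writers denote the same element.
  Conversely, such a configuration is linked to $[e]$ for each writer $e$ that
  it contains. If $e$ and $e'$ are consistent writers, then $[e]$ and $[e']$
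  are linked through $[e]\cup[e']$.
\end{proof}

\begin{cor}[the unfolding is not computable]
  \label{co:uncomp}
  There is a finite safe net with one persistent place for which it is
  undecidable whether two given firing sequences end with the same event of
  its unfolding. Moreover, given a finite safe net with one persistent place
  and a transition, it is undecidable whether that transition has exactly one
  occurrence in the unfolding.
\end{cor}

\begin{proof}
  For the first claim, take $M$ with undecidable word problem~\cite{Post}. To
  a word $w$ associate the sequence that pushes $w$, writes at
  $(w,\varepsilon,\varepsilon)$ and fires $t$. The second claim holds because
  triviality of finitely presented monoids is undecidable~\cite{Mar}.
\end{proof}

\subsection{The existence of a net}

To show that some automata do have nets, we use the following lemma. It
implements guards by places with self-loops, a device used for infinite nets by
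van Glabbeek and Plotkin~\cite{GP}.

\begin{lem}[guards can be compiled]
  \label{le:guards}
  Let $N$ be a finite safe net without persistent places, in which all
  pre-sets are nonempty. At each reachable marking, let some of the enabled
  transitions be \emph{allowed}, and restrict $N$ to firing allowed
  transitions. Assume that an allowed transition remains allowed when another
  allowed transition with a disjoint pre-set fires. Then some finite bounded
  weighted net $N'$ has the same firing sequences as the restricted net. The
  multisets enabled in $N'$ are exactly the sets of allowed transitions with
  pairwise disjoint pre-sets.
\end{lem}

\begin{proof}
  Consider each reachable marking $m$ and each transition $\tau$ that is
  enabled but not allowed at $m$. We add a place whose content, at the marking
  $m'$ of $N$, is the Hamming distance
  \[
    \Delta(m')=\sum_{p\notin m}m'(p)+\sum_{p\in m}\bigl(1-m'(p)\bigr).
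  \]
  This function is affine, so each transition $\tau'$ changes it by a constant
  $\delta(\tau')$. We have $\delta(\tau)\ge0$, since $\tau$ can fire at $m$ in
  $N$ and $\Delta(m)=0$. Let $\tau$ consume $1$ token from the new place and
  produce $1+\delta(\tau)$. Let each $\tau'\neq\tau$ consume
  $\max(0,-\delta(\tau'))$ tokens and produce $\max(0,\delta(\tau'))$. The new
  place is bounded, and it blocks $\tau$ at $m$. Hence a multiset enabled in
  $N'$ consists of allowed transitions, and their pre-sets in $N$ are disjoint
  by safety.

  Conversely, let $S$ be a set of transitions that are allowed at $m'$ and
  have disjoint pre-sets. We check that the place added for $(m,\tau)$ does not
  block $S$. Fire the members of $S$ with negative $\delta$, reaching $m''$.
  Their total demand on the place is $\Delta(m')-\Delta(m'')$, which leaves
  $\Delta(m'')\ge0$ tokens. The only other possible demand is one token for
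  $\tau$. If $\tau\in S$, then $\tau$ is still allowed at $m''$, so $m''\neq m$
  and $\Delta(m'')\ge1$.
\end{proof}

We also use a theorem of Gurevich~\cite{Gur}, see also~\cite{GL}. Consider
finitely presented monoids $M$ with two distinct generators $\xi_0,\xi_1$.
\emph{No decidable set contains all instances with $\xi_0=\xi_1$ in $M$ and
  none of the instances in which a homomorphism to a finite monoid separates
  $\xi_0$ from $\xi_1$.} The theorem is usually stated for semigroups and two
words. One passes to this form by adjoining an identity and two generators.

\begin{thm}[the existence of a net is undecidable]
  \label{th:undec}
  No decidable set of finite trace automata contains all those whose \evstr{}
  is generated by a finite bounded net with collective tokens, and none of
  those whose \evstr{} has no local realisation.
\end{thm}

\begin{proof}
  Given $M$, $\xi_0$ and $\xi_1$, let $N$ be $N_M$ without $o$, $t$ and
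  $\mathit{ready}$. Its markings record which writers have fired. A writer is a
  \emph{source} if its position is $(\varepsilon,\xi_0,\varepsilon)$, and a
  \emph{target} if its position is $(\varepsilon,\xi_1,\varepsilon)$. Both
  properties can be read from the transition.

  We define an automaton $A$ whose states pair a reachable marking of $N$ with
  a state of $B$. Its letters are the transitions of $N$ and the five letters
  $a_0,a_1,h,c_0,c_1$.
  \begin{itemize}
  \item A transition of $N$ acts on the marking. A target also sends the state
    of $B$ to $f$, and so takes over the role of $d$.
  \item The five letters act as in $B$, but only once some writer has fired.
    In a locked state, $h$ also requires that a source has fired.
  \end{itemize}
  Transitions of $N$ are independent when their pre-sets are disjoint. They
  are independent of the five letters, among which independence is as in $B$.
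  Firing a transition of $N$ never disables one of the five letters, and the
  two orders give the same state. So $A$ is a trace automaton.

  \smallskip
  \emph{Suppose that $\xi_0=\xi_1$ in $M$.} By Lemma~\ref{le:adj} there are
  configurations $x_0,\dots,x_l$ of $N$ with the following properties: each
  contains a writer, consecutive ones differ by one event, the only writer in
  $x_0$ is a source, and $x_l$ contains a target. Each alternating word
  $\rho(u,v)$ is a run of $A$ from every $x_i$. Corresponding steps of the runs
  from $x_i$ and $x_{i+1}$ are opposite in a square. In a local realisation,
  the run from $x_0$ therefore has the same labels as the run from $x_l$.

  At $x_l$ the state is free. As in the proof of Theorem~\ref{th:nonet}, the
  labels of the two agents form words $\alpha(u)$ and $\gamma(v)$ whose letters
  commute with each other. At $x_0$ the state is locked, and $h$ is enabled
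  after $\rho(u,v)$ exactly when $\sum_i u_iv_i$ is odd. The other enabled
  letters do not depend on $u$ and $v$. The counting argument of
  Theorem~\ref{th:nonet}, started after a fixed run to $x_0$, contradicts
  (L2). So there is no local realisation.

  \smallskip
  \emph{Suppose that $\varphi(\xi_0)\neq\varphi(\xi_1)$ for a homomorphism
    $\varphi$ from $M$ to a finite monoid.} Extend the signature of $u$ with
  $\varphi(u)$ and $\varphi(u^R)$. This does not change the occurrences of $N$,
  their causes or, by Lemma~\ref{le:adj}, their conflicts. Each writer
  transition now has a \emph{value}, the image under $\varphi$ of the element
  denoted by its position. All writers in a run have the same value. We add to
  $N$ two gadgets, each with its own transitions for the five letters.
  \begin{enumerate}
  \item The first gadget has one token, which moves through the six locked
    states of $B$. Its transitions are allowed once a writer of value
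    $\varphi(\xi_0)$ has fired. The transition $h$ also requires a source.
  \item The second gadget has one token for each agent, which records the
    parity of the number of bits that agent has chosen. The transitions $h$
    loop on the token of the first agent. The gadget is active once a writer of
    any other value has fired. If a target has fired, all its transitions are
    allowed. Otherwise the $a_i$ are allowed when the parities agree, the $c_i$
    are allowed when they differ, and $h$ is not allowed.
  \end{enumerate}
  The transitions of $N$ are always allowed. When the first gadget is active no
  target can fire, so $A$ stays locked. When the second is active no source can
  fire, so $A$ enables $h$ only in the free state. Hence the allowed firing
  sequences correspond bijectively to the runs of $A$. Two distinct
  transitions allowed at the same marking have disjoint pre-sets exactly when
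  the corresponding letters are independent.

  The hypothesis of Lemma~\ref{le:guards} holds, since writers only accumulate
  and the two agents are allowed together only after a target. The resulting
  bounded net has the same runs and the same exchanges as $A$. It therefore
  generates the \evstr{} of $A$.

  \smallskip
  The automaton $A$ is computable from $M$, $\xi_0$ and $\xi_1$. The complement
  of a decidable set as in the statement would contradict Gurevich's theorem.
\end{proof}

By Lemma~\ref{le:local}, the existence of a net is thus undecidable for every
class of nets considered in Section~\ref{sec:nonet} that includes the bounded
nets with collective tokens. For finite-state prime \evstr{}s, by contrast, a
net always exists.

\section{Conclusions}
\label{sec:conc}

We have compared finite automata and finite nets in the presence of disjunctive
causes. They have the same power as descriptions of causal histories. They
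differ as descriptions of events, and the boundary between them is
undecidable. Persistence does not close the gap, and it already makes the
identity of events uncomputable for safe nets. Finite safe nets with labelled
transitions, read through the causal unfolding, are therefore a complete finite
model of finite-state general event structures. No class of finite nets with a
local realisation is complete if it must represent each event once.

The question about the right model for general event structures is an informal
one, and our answer concerns a precise version of it: conflict is binary and
behaviour is presented by a finite trace automaton. We have not tried to
optimise the size of the net in Theorem~\ref{th:causal}. Our negative results
concern nets all of whose firings are events. We leave open whether silent
transitions that take part in no conflict are enough to generate every
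finite-state event structure without duplication.

\end{document}
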